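# The optimal code size for the Gaussian channel under mean and variance constraints, up to a factor 1+o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood and Wagner determined the logarithm of the maximal code size for the Gaussian channel under mean and variance power constraints, with remainder $o(\sqrt n)$. We determine it with remainder $o(1)$: the next two terms are $\frac12\log n$ and an explicit constant. We also obtain the exact constant under the classical maximal power constraint, where the known upper and lower bounds did not meet. The main tool is a sharp bound on the area covered by spherical caps in high dimension. It improves the usual meta-converse by Euler's constant and shows that random spherical codes are optimal to within $o(1)$ nats.

## 1. Setting and previous results

Logarithms are natural, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $\gamma=0.5772\ldots$ is Euler's constant. The channel is $Y=x+Z$ with $Z\sim\mathcal N(0,I_n)$ and density $W(y|x)$. Fix $P>0$ and put
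$$C=\tfrac12\log(1+P),\qquad \sigma^2=2P(P+2),\qquad v=\frac{\sigma^2}{4(1+P)^2},\qquad u(x)=\frac{|x|^2-nP}{\sqrt n}.$$

A code has $M$ equiprobable messages and no feedback. The codebook may be random, and the decoder may know its realization. The *energy law* of a code is the law of $u(X)$, where $X$ is the transmitted word. Both this law and the error probability $P_e$ are averaged over the message and the codebook.

For a set $\mathcal U$ of laws on $\mathbb R$, let $M^*(n,\epsilon,\mathcal U)$ be the largest size of a code with $P_e\le\epsilon$ and energy law in $\mathcal U$. The mean and variance constraint is
$$\mathcal U_V=\{\text{laws with mean}\le0\text{ and variance}\le V\}.$$
(For noise variance $N$ and the parameters $(\Gamma,V)$ of [1], use $P=\Gamma/N$ and $V/N^2$.) The maximal power constraint is the set $\mathcal U_{\max}$ of laws on $(-\infty,0]$. For $r\in\mathbb R$ write
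$$z_u=\frac r{\sqrt v}-\frac u\sigma,\qquad J_r(\nu)=\int\Phi(z_u)\,\nu(du).$$

The best previous results known to me are the following.

* The main result of Mahmood and Wagner [1, Theorems 1 and 2] is
$$\log M^*(n,\epsilon,\mathcal U_V)=nC+\sqrt n\,r+o(\sqrt n),\qquad\text{where }\inf_{\mathcal U_V}J_r=\epsilon.\tag{1}$$
In their notation this infimum is $\mathcal K(r/\sqrt v,V/\sigma^2)$. They extended the result to "multifaceted" moment constraints in [2], at the same precision.
* Mahmood, Wagner and Wilde [3] proved that, for $V>0$, the minimizer in (1) is unique and has two atoms. For finite-input classical–quantum channels they obtained the analogue of (1) with remainder $O(\log n)$.
* For $\mathcal U_{\max}$, the remainder is $\frac12\log n+O(1)$, by Polyanskiy, Poor and Verdú [4] and Tan and Tomamichel [5]. Yavas, Kostina and Effros [6] gave upper and lower bounds on the $O(1)$ term that differ by a constant. Moulin [7] had earlier obtained bounds of this kind for discrete channels.

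## 2. New results

For $r\in\mathbb R$ and a compactly supported law $\nu$, define
$$w=\frac1{\sqrt v}\int\phi(z_u)\,\nu(du),\qquad \tilde\nu(du)=\frac{\phi(z_u)}{w\sqrt v}\,\nu(du),$$
$$\eta(u)=\frac{P(P+3)(z_u^2-1)}{3(P+1)(P+2)}-\frac{u z_u}{\sigma(1+P)},\qquad m_u=\frac{u+2Pz_u/\sigma}{\sqrt2\,(1+P)},$$
and, with $D(\cdot\|\cdot)$ denoting relative entropy,
$$\kappa(r,\nu)=-\gamma-\log w-\int\eta\,d\tilde\nu-D\!\left(\int\mathcal N\!\Big(m_u,\frac2{P+2}\Big)\tilde\nu(du)\,\Big\|\,\mathcal N(0,1)\right).\tag{2}$$
Also put
$$M_n(k)=\exp\big(nC+\sqrt n\,r+\tfrac12\log n+k\big).$$

**Theorem 1 (mean and variance constraint).** Fix $V\ge0$ and $\epsilon\in(0,1)$. Let $r$ be as in (1), and let $\nu^*$ be the unique minimizer of $J_r$ on $\mathcal U_V$. Then
$$\boxed{\ \log M^*(n,\epsilon,\mathcal U_V)=nC+\sqrt n\,r+\tfrac12\log n+\kappa(r,\nu^*)+o(1).\ }$$
For every fixed $k$, the least error probability with $\lceil M_n(k)\rceil$ messages is
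$$\epsilon+\frac{w\,(k-\kappa(r,\nu^*))}{\sqrt n}+o(n^{-1/2}),$$
where $w$ is computed from $\nu^*$. Both expansions are attained by deterministic codes supported on at most two spheres.

**Theorem 2 (maximal power constraint).** Fix $\epsilon\in(0,1)$ and let $z=\Phi^{-1}(\epsilon)$. Then
$$\begin{aligned}\log M^*(n,\epsilon,\mathcal U_{\max})={}&nC+\sqrt{nv}\,z+\tfrac12\log n+\frac{P^3+4P^2+6P+6}{6(P+1)^2(P+2)}\,z^2\\&+\frac{P(5P+9)}{6(P+1)(P+2)}+\frac12\log\frac{2\pi P}{(1+P)^2}-\gamma+o(1).\end{aligned}$$

The two code-size expansions are cases of a general statement. It also covers those constraints of [2] that satisfy its hypothesis.

**Theorem 3.** Suppose $\inf_{\mathcal U}J_r=\epsilon\in(0,1)$. Suppose that every sequence in $\mathcal U$ along which $J_r\to\epsilon$ has a subsequence converging weakly to a compactly supported member of $\mathcal U$. Then
$$M^*(n,\epsilon,\mathcal U)=(1+o(1))\,M_n(\kappa^*),\qquad \kappa^*=\sup\{\kappa(r,\nu):\nu\in\mathcal U,\ J_r(\nu)=\epsilon\}<\infty.$$

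The converse rests on a geometric theorem. Let $\mu$ be the uniform probability measure on $S^{n-1}$. A *cap of cosine* $c\in(0,1)$ is a set $\{\theta\in S^{n-1}:\langle a,\theta\rangle>c\}$ with $|a|=1$. Put $H(c)=(n-1)c^2/(1-c^2)$.

**Theorem 4 (partial coverings).** For every $\delta>0$ there is $n_0$ with the following property. If $n,h\ge n_0$, then every finite family of caps $\mathcal C_m$ whose cosines satisfy $h\le H(c_m)\le2h$ obeys
$$\mu\Big(\bigcup_m\mathcal C_m\Big)\le1-\exp\Big(-\sum_m\mu(\mathcal C_m)\Big)+\delta.$$

In particular, the largest fraction of $S^{n-1}$ covered by $N$ caps of measure $1/N$ tends to $1-1/e$ as $n,N\to\infty$ in any manner. Indeed, $1/N\to0$ forces $c\sqrt n\to\infty$, so Theorem 4 gives the upper bound. Independent random caps give the lower bound.

This answers the question studied by Hoehner and Kur [10], who proved the limit for antipodal families with $\log N=o(\sqrt n)$. For very small caps, Erdős, Few and Rogers [9] had obtained an upper bound of about $0.92$.

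## 3. A one-sided Šidák inequality

Šidák's inequality [11] concerns symmetric slabs. Applied to half-spaces, it loses a factor of 2 in the exponent. The next lemma removes that loss for distant half-spaces.

Mulgund [12] proved a sharp one-sided comparison for equal thresholds. His work and the centered correlation inequality of Nakamura and Tsuji [13] suggested considering the barycenter below. The proof uses neither result.

Let $\psi=\phi/\Phi$, a decreasing bijection from $\mathbb R$ onto $(0,\infty)$. The function $s+\psi(s)$ is increasing, because its derivative is the variance of a standard normal variable conditioned to be at most $s$. For $b\ge2$ put
$$\beta(b)=\sup_{x\ge b}\frac{e^{x\psi(x-1)}}{\Phi(x-1)}.$$
Note that $\beta(b)\to1$ as $b\to\infty$.

**Lemma 5.** Let $X_1,\dots,X_N$ be jointly Gaussian standard normal variables with arbitrary correlations. If $b_m\ge b\ge2$ for all $m$, then
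$$\Pr(X_m\le b_m\text{ for all }m)\ge\exp\Big(-\beta(b)\sum_m\Pr(X_m>b_m)\Big).$$

*Proof.* We may assume that the covariance matrix $\Sigma$ is nonsingular. Otherwise replace it by $(1-\varepsilon)\Sigma+\varepsilon I$ and let $\varepsilon\to0$.

Let $F(\mathbf b)=\Pr(X\le\mathbf b)$, $\theta=\nabla\log F(\mathbf b)$ and $\bar x=\mathbb E[X\mid X\le\mathbf b]$. The density $p$ of $X$ satisfies $\nabla p(x)=-\Sigma^{-1}x\,p(x)$. Integrating over $\{x\le\mathbf b\}$ gives Tallis's identity $\bar x=-\Sigma\theta$ [14]. Hence
$$\sum_m\theta_m\bar x_m=-\theta^{\mathsf T}\Sigma\theta\le0.\tag{3}$$

*Step 1: a lower bound on $\bar x_m$.* Given $X\le\mathbf b$, the variable $X_m$ has density
$$g(x)=\phi(x)\Pr(X_j\le b_j\text{ for all }j\ne m\mid X_m=x)/F(\mathbf b),\qquad x\le b_m.$$
We have $g(b_m)=\theta_m>0$. The ratio $g/\phi$ is log-concave, because marginals of log-concave functions are log-concave (Prékopa [15]).

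Define $s_m$ by $\psi(s_m)=\theta_m$, and let $g_*(x)=\phi(x-b_m+s_m)/\Phi(s_m)$ for $x\le b_m$. This is a probability density with mean $b_m-s_m-\theta_m$ and with $g_*(b_m)=\theta_m$.

The function $\log(g/g_*)$ is concave and vanishes at $b_m$. Therefore either $g=g_*$, or $\{g\ge g_*\}$ is an interval $[x_0,b_m]$. In the second case $\int(x-x_0)(g-g_*)\,dx\ge0$. In both cases $\bar x_m\ge b_m-s_m-\theta_m$. By (3),
$$\sum_m\theta_m(b_m-s_m-\theta_m)\le0.\tag{4}$$

*Step 2: a scalar inequality.* For all $x\ge b$ and $s\in\mathbb R$,
$$\psi(s)\big[1+x(s+\psi(s)-x)\big]\le\beta(b)\phi(x).\tag{5}$$
If $s\le x-1$, the bracket is at most $1-x+x\psi(x-1)$. This is negative, since $x\ge2$ and $\psi(1)<0.3$. If $s\ge x-1$, then $1+y\le e^y$ bounds the left side of (5) by
$$\phi(s)e^{x(s-x)}\,\frac{e^{x\psi(x-1)}}{\Phi(x-1)},$$
and $\phi(s)e^{x(s-x)}=\phi(x)e^{-(s-x)^2/2}\le\phi(x)$.

*Step 3: integration.* Apply (5) with $(x,s)=(b_m,s_m)$, divide by $b_m$, sum over $m$, and use (4). This gives
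$$\sum_m\frac{\partial_m\log F(\mathbf b)}{b_m}\le\beta(b)\sum_m\frac{\phi(b_m)}{b_m}$$
for every $\mathbf b$ whose coordinates are at least $b$. Along the path $b_m(\lambda)=\sqrt{b_m^2+2\lambda}$, this says
$$\frac d{d\lambda}\log F(\mathbf b(\lambda))\le\beta(b)\frac d{d\lambda}\sum_m\Phi(b_m(\lambda)).$$
Integrate over $0\le\lambda<\infty$. ∎

## 4. Proof of Theorem 4

Hoehner and Kur [10] apply Šidák's inequality to a Gaussian approximation of the whole sphere. We instead apply Lemma 5 to a small Gaussian perturbation of a uniform point. The idea that such perturbations produce Poisson statistics is familiar from competing particle systems [16].

The measure of a cap of cosine $c$ is
$$\Omega(c)=k_n\int_c^1(1-x^2)^{(n-3)/2}dx,\qquad k_n\sim\sqrt{n/(2\pi)}.$$
Set $\Omega(c)=0$ for $c\ge1$. Differentiation verifies the identity
$$\frac{(1-c^2)^{(n-1)/2}}{(n-1)c}=\int_c^1(1-x^2)^{(n-3)/2}\Big(1+\frac1{H(x)}\Big)dx.$$
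Since $H$ is increasing, it follows that
$$H(c)\le-c\,\Omega'(c)/\Omega(c)\le H(c)+1.\tag{6}$$
It also gives Shannon's estimate [8], uniformly for $c$ in compact subsets of $(0,1)$:
$$\Omega(c)=(1+o(1))\frac{(1-c^2)^{(n-1)/2}}{c\sqrt{2\pi n}}.\tag{7}$$

Let the caps have centers $a_m$, and put $t=\sum_m\Omega(c_m)$. We may assume $t\le\log(1/\delta)$, since otherwise the claim is trivial. In the rest of this section, limits are taken as $\min(n,h)\to\infty$ and are uniform over the families of caps. By (6), for $\lambda\ge1$,
$$\Omega(\lambda c_m)\le\lambda^{-h}\Omega(c_m),\qquad\Omega(c_m/\lambda)\le\lambda^{3h}\Omega(c_m).\tag{8}$$

Let $\Theta\sim\mu$. Given $\Theta$, let $G$ be a standard Gaussian vector in $\Theta^\perp$. Define
$$\tau=\min(n,h)^{1/8},\qquad \Xi=\Theta+\frac{\tau}{\sqrt{nh}}G,\qquad \rho^2=1+\frac{\tau^2}h\big(1-n^{-1/3}\big).$$
Then $\rho-1\sim\tau^2/(2h)\to0$ and $|\Xi|^2=1+\tau^2|G|^2/(nh)$. By rotation invariance, $\Xi/|\Xi|$ has law $\mu$ and is independent of $|\Xi|$.

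*Step 1: replace caps by half-spaces.* Let $E_m=\{\langle a_m,\Xi\rangle>c_m\rho\}$. We have $\Pr(|\Xi|<\rho)=\Pr(|G|^2<n-n^{2/3})\to0$. Therefore
$$\mu\Big(\bigcup_m\mathcal C_m\Big)\le\Pr\Big(\bigcup_mE_m\Big)+o(1).\tag{9}$$
Also $\Pr(E_m)=\mathbb E\,\Omega(c_m\rho/|\Xi|)$. By (8) and $\tau^2\le n^{1/4}$,
$$\frac{\Pr(E_m)}{\Omega(c_m)}\le\mathbb E\max(1,|\Xi|/\rho)^{3h}\le\mathbb E\exp\Big(\tfrac32n^{-3/4}\big(|G|^2-n+n^{2/3}\big)_+\Big)=1+o(1).\tag{10}$$
The last step holds because $\mathbb E\exp\big(\big||G|^2-n\big|/\sqrt n\big)$ stays bounded.

*Step 2: given $\Theta$, the half-spaces are distant.* Put $\alpha_m=\langle a_m,\Theta\rangle$. Call $\Theta$ *good* if $\alpha_m\le c_m\sqrt\rho$ for all $m$. By (8), the probability that $\Theta$ is not good is at most $t\rho^{-h/2}=te^{-(1/4+o(1))\tau^2}\to0$.

Eventually $c_m\rho<1$, because $\rho^2-1<(n-1)/(2h)\le c_m^{-2}-1$. Hence $(c_m\rho-\alpha)/\sqrt{1-\alpha^2}$ is decreasing in $\alpha\in(-1,1)$.

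Fix a good $\Theta$. If $\alpha_m=-1$, then $E_m$ is empty. Otherwise $E_m$ is the event that a linear functional of $G$ with unit variance exceeds
$$\frac{\sqrt{nh}}\tau\,\frac{c_m\rho-\alpha_m}{\sqrt{1-\alpha_m^2}}\ \ge\ \frac{\sqrt{nh}}\tau\,\frac{c_m(\rho-\sqrt\rho)}{\sqrt{1-c_m^2}}\ \ge\ \frac h\tau(\rho-\sqrt\rho)\ \sim\ \frac\tau4\to\infty.$$

*Step 3: average over $\Theta$.* For good $\Theta$, Lemma 5 gives
$$\Pr\Big(\bigcup_mE_m\,\Big|\,\Theta\Big)\le1-\exp\Big(-(1+o(1))\sum_m\Pr(E_m\mid\Theta)\Big),$$
with a deterministic $o(1)$. Take expectations and use the concavity of $1-e^{-x}$. With (9) and (10), this gives $\mu(\bigcup_m\mathcal C_m)\le1-e^{-t}+o(1)$. ∎

## 5. Expansion of the information density

Fix $r$. The letter $K$ denotes positive constants independent of $n$. Let $Q$ be the density of $\mathcal N(0,(1+P)I_n)$.

Suppose $x$ is sent, with $u(x)=u$. Put
$$P_u=P+u/\sqrt n,\qquad A=\langle x/|x|,Z\rangle,\qquad B=(|Z|^2-n)/\sqrt n.$$
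If $x=0$, use any unit vector to define $A$. Define
$$S=S(Y)=\frac{|Y|^2-n(1+P)}{\sqrt n}=u+2\sqrt{P_u}A+B,$$
$$T=\frac1{\sqrt n}\Big(\log\frac{W(Y|x)}{Q(Y)}-nC\Big)=\frac12\Big(\frac S{1+P}-B\Big)=\frac{u+2\sqrt{P_u}A-PB}{2(1+P)}.\tag{11}$$
The law of $(T,S)$ depends only on $n$ and $u$. We denote it by $\Pr_u$.

In the limit, $P_u$ becomes $P$, and $A,B$ become independent with laws $\mathcal N(0,1)$ and $\mathcal N(0,2)$. The limiting density of $(T,S)$ is
$$f_u(t,s)=\frac{2}{\sqrt{8\pi P}\sqrt{4\pi}}\exp\Big(-\frac{(s-b-u)^2}{8P}-\frac{b^2}4\Big),\qquad b=\frac s{1+P}-2t.\tag{12}$$
Under this density $\int f_u(r,s)\,ds=\phi(z_u)/\sqrt v$. Given $T=r$, the variable $S$ is Gaussian with mean $u+2Pz_u/\sigma$ and variance
$$4P+2-\frac{4P^2}{\sigma^2}=\frac{4(1+P)^2}{P+2}<2(1+P)^2.\tag{13}$$

Let $q$ be the density of $\mathcal N(0,2(1+P)^2)$, which is the limiting law of $S$ under $Q$. For compactly supported $\nu$, put
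$$f_\nu=\int f_u\,\nu(du),\qquad \ell_\nu(s)=\log\frac{f_\nu(r,s)}{q(s)}.$$
By (13), $e^{\ell_\nu}$ is bounded and continuous. Also $|\ell_\nu(s)|\le K(1+s^2)$, uniformly over laws supported in a fixed compact set.

Rescaling $s$ by $\sqrt2(1+P)$ shows that the relative entropy in (2) equals $D(f_\nu(r,\cdot)/w\,\|\,q)$. Thus (2) is equivalent to
$$\iint f_u(r,s)\big[\eta(u)+k+\ell_\nu(s)+\gamma\big]\,ds\,\nu(du)=w\,(k-\kappa(r,\nu)).\tag{14}$$

**Lemma 6.** Parts (a) and (b) hold uniformly for $u$ in any compact set.

(a) $\Pr_u(\max(|T|,|S|)>\log^2n)=o(n^{-1/2})$.

(b) Let $\zeta$ be an integrable random variable independent of $(T,S)$. Let $\Delta_n(s,\zeta)\to\Delta(s,\zeta)$ pointwise, with $|\Delta_n|\le K(1+s^2+|\zeta|)$. Then
$$\Pr\nolimits_u\big(\sqrt n(T-r)\le\Delta_n(S,\zeta)\big)=\Phi(z_u)+\frac1{\sqrt n}\int f_u(r,s)\big[\eta(u)+\mathbb E\Delta(s,\zeta)\big]ds+o(n^{-1/2}).$$
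The integral is continuous in $u$.

(c) For each $a\in\mathbb R$ there is $K$ such that, for all $n$ and all $u\ge-P\sqrt n$,
$$\Pr\nolimits_u(\sqrt n(T-r)\le a)\ge\Phi(z_u)-K/\sqrt n.$$

*Proof.* The density of $(A,B)$ is $p_n(a,b)=\phi(a)g_n(b-a^2/\sqrt n)$, where $g_n$ is the density of $(\chi^2_{n-1}-n)/\sqrt n$. By Stirling's formula, $g_n$ converges locally uniformly to the $\mathcal N(0,2)$ density. Since $g_n$ is log-concave, this convergence implies $g_n(b)\le Ke^{-|b|}$ for large $n$. Thus $p_n$ converges locally uniformly, and $p_n(a,b)\le Ke^{-|a|-|b|}$.

The map $(A,B)\mapsto(T,S)$ is affine with an invertible limit. So the density $f_{n,u}$ of $(T,S)$ converges to $f_u$ locally uniformly in $(u,t,s)$. For bounded $u$ it satisfies
$$f_{n,u}(t,s)\le Ke^{-(|t|+|s|)/K}.\tag{15}$$
This proves (a).

For (b), first take $\Delta_n=0$. Let $F_n(\alpha,y)=\Pr(\alpha A-PB\le y)$, so that $\Pr_u(T\le r)=F_n(2\sqrt{P_u},\sigma z_u)$. By rotation invariance,
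$$\alpha A-PB\ \overset d=\ n^{-1/2}\sum_{i=1}^n\big(\alpha Z_i-P(Z_i^2-1)\big).\tag{16}$$
At $\alpha=2\sqrt P$ the summands are nonlattice, with mean zero, variance $\sigma^2$ and third moment $-8P^2(P+3)$. The one-term Edgeworth expansion [17, §XVI.4, Theorem 1] gives, uniformly in $z$,
$$F_n(2\sqrt P,\sigma z)=\Phi(z)+\frac{4P^2(P+3)}{3\sigma^3\sqrt n}(z^2-1)\phi(z)+o(n^{-1/2}).$$
By dominated convergence, locally uniformly in $\alpha>0$ and $y$,
$$\partial_\alpha F_n(\alpha,y)=-\int\frac{y+Pb}{\alpha^2}\,p_n\Big(\frac{y+Pb}\alpha,b\Big)db\ \longrightarrow\ \partial_\alpha\Phi\Big(\frac y{\sqrt{\alpha^2+2P^2}}\Big).$$
Hence moving $\alpha$ from $2\sqrt P$ to $2\sqrt{P_u}$ adds $-2uz_u\phi(z_u)/(\sigma^2\sqrt n)+o(n^{-1/2})$. The two corrections sum to $\eta(u)\phi(z_u)/\sqrt{nv}$, as required.

For general $\Delta_n$, the change in probability, multiplied by $\sqrt n$, equals
$$\mathbb E\int_{\mathbb R}\int_0^{\Delta_n(s,\zeta)}f_{n,u}(r+\xi/\sqrt n,s)\,d\xi\,ds.$$
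By (15) and dominated convergence, this tends to $\int f_u(r,s)\,\mathbb E\Delta(s,\zeta)\,ds$. The same limit holds along any sequence $u_n\to u$, which gives uniformity and continuity.

For (c), if $u>P\sqrt n$, the right side is negative for a suitable $K$. If $|u|\le P\sqrt n$, take $\alpha=2\sqrt{P_u}$ in (16). The summands have bounded third absolute moments and variance $\sigma_u^2=\sigma^2+4u/\sqrt n\in[2P^2,2P^2+8P]$. By the Berry–Esseen theorem, the probability is $\Phi(z_u\sigma/\sigma_u)+O(n^{-1/2})$, uniformly in $u$. Finally,
$$|\Phi(z_u\sigma/\sigma_u)-\Phi(z_u)|\le K|uz_u|\,\phi(z_u/K)/\sqrt n,$$
and $|uz_u|\phi(z_u/K)$ is bounded on $\mathbb R$. ∎

From now on, $\mathsf E$ is a standard exponential variable and $\mathsf U$ is uniform on $(0,1)$. They are independent of each other and of everything else. Recall that $\mathbb E\log\mathsf E=-\gamma$ and $\mathbb E\log\mathsf U=-1$.

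## 6. The converse

**Proposition 7.** Fix $k$. Consider codes, along any sequence of blocklengths tending to infinity, with $M\ge M_n(k)$ and energy laws $\nu_n$.

(a) $P_e\ge J_r(\nu_n)-O(n^{-1/2})$.

(b) If $\nu_n$ converges weakly to a compactly supported law $\nu$, then
$$P_e\ge J_r(\nu_n)+\frac{w\,(k-\kappa(r,\nu))}{\sqrt n}+o(n^{-1/2}).$$

*Proof.* Fix a realization $x_1,\dots,x_M$ of the codebook and write $u_m=u(x_m)$. All estimates below are uniform over realizations, so they can be averaged over the codebook. Every decoder satisfies
$$M(1-P_e)\le\int\max_mW(y|x_m)\,dy.\tag{17}$$

Fix $L\ge1$ and put $R_0=L^{-1}e^{nC+\sqrt nr+k}Q$. For any set $O$ of messages,
$$\max_{m\in O}W(y|x_m)\le R_0(y)+\sum_{m\in O}W(y|x_m)\mathbf 1\{W(y|x_m)>R_0(y)\}.$$
Integration gives
$$\int\max_{m\in O}W(y|x_m)\,dy\le\frac M{L\sqrt n}+\sum_{m\in O}\Pr\nolimits_{u_m}\big(\sqrt n(T-r)>k-\log L\big).\tag{18}$$
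Taking $O$ to be all messages and using Lemma 6(c) proves (a).

For (b), choose $u_0$ with $\operatorname{supp}\nu\subset(-u_0,u_0)$. Let $I=\{m:|u_m|\le u_0\}$. We use (18) for the complement of $I$, and prove a sharper bound for $I$.

*Step 1: level sets are caps.* Define the radial function
$$R(y)=Q(y)\exp\big(nC+\sqrt n\,r+k+\ell_\nu(S(y))\big).$$
Since $e^{\ell_\nu}$ is bounded and continuous, the central limit theorem gives
$$\int R=(w+o(1))\,M_n(k)/\sqrt n.\tag{19}$$
It also shows that the laws of $S$ under the densities $R/\int R$ are tight.

For $m\in I$ and $\lambda>0$, consider the set $\{y:W(y|x_m)>\lambda R(y)\}$ on the sphere $\{S(y)=s\}$. Let $\mathcal A(s,\lambda)$ be the normalized measure of the union of these sets over $m\in I$. Let $t(s,\lambda)$ be the sum of their normalized measures. Because $R$ is radial,
$$\int\max_{m\in I}W(y|x_m)\,dy=\int R(y)\int_0^\infty\mathcal A(S(y),\lambda)\,d\lambda\,dy.\tag{20}$$

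Let $(s,\lambda)$ range over a compact subset of $\mathbb R\times(0,\infty)$. By (11), each of these sets has the form $\{|y-x_m|^2<n+O(\sqrt n)\}$. It is therefore a cap, with cosine
$$\frac{|y|^2+|x_m|^2-n+O(\sqrt n)}{2|y||x_m|}=\sqrt{\frac P{1+P}}+O(n^{-1/2}).$$
Theorem 4 applies with $h=3nP/4$. Hence, for all $(s,\lambda)$,
$$\mathcal A\le1-e^{-t}+\omega_n(s,\lambda),\tag{21}$$
where $0\le\omega_n\le1$ and $\omega_n\to0$ uniformly on compact sets and over codebooks. The union bound $\mathcal A\le t$ also holds.

*Step 2: linearize.* The tangent to $1-e^{-t}$ at $t=1/\lambda$ gives
$$1-e^{-t}\le a(\lambda)+e^{-1/\lambda}t,\qquad a(\lambda)=1-(1+1/\lambda)e^{-1/\lambda}\ge0.$$
An antiderivative of $a$ is $\lambda(1-e^{-1/\lambda})$, so $\int_0^\infty a=1$.

Let $\mathsf E_L=\max(\mathsf E,1/L)$. Then $\Pr(\lambda\mathsf E_L>1)$ equals $e^{-1/\lambda}$ for $\lambda\le L$, and equals $1$ for $\lambda>L$. Use (21) in the first range and the union bound in the second:
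$$\mathcal A\le a(\lambda)+\omega_n\mathbf 1\{\lambda\le L\}+t\,\Pr(\lambda\mathsf E_L>1).$$

Insert this into (20). The first term contributes $\int R$. The second contributes $o(\int R)$, by tightness. In the third term, message $m$ contributes
$$\int R(y)\int_0^{W(y|x_m)/R(y)}\Pr(\lambda\mathsf E_L>1)\,d\lambda\,dy=\int W(y|x_m)\Pr\big(\mathsf U\mathsf E_LW(y|x_m)>R(y)\big)\,dy.$$
Combining this with (17), (18) and (19), and averaging over the codebook, we get
$$P_e\ge\int e_n\,d\nu_n-\frac{w+1/L+o(1)}{\sqrt n},\tag{22}$$
where
$$e_n(u)=\begin{cases}\Pr_u\big(\sqrt n(T-r)\le k+\ell_\nu(S)-\log(\mathsf U\mathsf E_L)\big),&|u|\le u_0,\\[2pt] \Pr_u\big(\sqrt n(T-r)\le k-\log L\big),&|u|>u_0.\end{cases}$$

*Step 3: take limits.* We have $\nu_n(|u|>u_0)\to0$. By Lemma 6(c), that range contributes at least $-o(1)$ to $\sqrt n\int(e_n(u)-\Phi(z_u))\,\nu_n(du)$.

On $|u|\le u_0$, apply Lemma 6(b), weak convergence and (14). With $\gamma_L=-\mathbb E\log\mathsf E_L$, inequality (22) yields
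$$\liminf\sqrt n\,\big(P_e-J_r(\nu_n)\big)\ge w\,(k-\kappa(r,\nu))+w(1+\gamma_L-\gamma)-w-\frac1L.$$
Let $L\to\infty$, so that $\gamma_L\to\gamma$. ∎

If (21) is replaced by the trivial bound $\mathcal A\le\min(1,t)$, this argument reduces to the usual meta-converse of [4]. The variable $\mathsf E$ then disappears, and $\kappa$ is replaced by $\kappa+\gamma$.

## 7. Achievability

We evaluate Shannon's exact random coding expression [8] for codewords of unequal energies.

**Proposition 8.** Fix $k$ and let $M=\lceil M_n(k)\rceil$. Let $u_1,\dots,u_M$, depending on $n$, lie in a fixed compact set. Suppose their empirical laws $\nu_n$ converge weakly to $\nu$. Draw the codewords independently, with $X_m$ uniform on $\{x:u(x)=u_m\}$. Under minimum-distance decoding, the expected error probability is at most
$$J_r(\nu_n)+\frac{w\,(k-\kappa(r,\nu))}{\sqrt n}+o(n^{-1/2}).$$

*Proof.* Condition on the message, its codeword and $Y$. By Lemma 6(a), we may restrict to $|T|,|S|\le\log^2n$. The estimates below are uniform on this event.

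Let $\Pi(u)$ be the probability that an independent uniform point of $\{x:u(x)=u\}$ lies within distance $|Z|$ of $Y$. Put $\mathsf y=|Y|^2/n$ and $\mathsf d=|Z|^2/n$. Then $\Pi(u)=\Omega(c)$, where
$$c=\frac{\mathsf y+P_u-\mathsf d}{2\sqrt{\mathsf yP_u}}\to\sqrt{\frac P{1+P}},\qquad1-c^2=\frac{\mathsf d}{\mathsf y}\Big(1-\frac{(\mathsf y-P_u-\mathsf d)^2}{4P_u\mathsf d}\Big).$$
Here $\sqrt n(\mathsf y-P_u-\mathsf d)=S-B-u$. Taylor expansion gives
$$\frac n2\log(1-c^2)=-nC-\sqrt n\,T+\frac{S^2}{4(1+P)^2}-\frac{B^2}4-\frac{(S-B-u)^2}{8P}+O\Big(\frac{\log^6n}{\sqrt n}\Big).$$
Since $c\sqrt{1-c^2}\to\sqrt P/(1+P)$, equations (7) and (12) give
$$\Pi(u)=(1+o(1))\,\frac{e^{-nC-\sqrt nT}}{\sqrt n}\,\frac{f_u(T,S)}{q(S)}.$$
In particular $\Pi(u)\to0$ uniformly.

The conditional error probability is at most $1-e^{-\Lambda}=\Pr(\mathsf E\le\Lambda)$, where $\Lambda=-\sum_{m=1}^M\log(1-\Pi(u_m))$. By the last display,
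$$\log\Lambda=k-\sqrt n(T-r)+\log\frac{f_{\nu_n}(T,S)}{q(S)}+o(1).$$

By (12), $|\partial_t\log f_{\nu_n}(t,s)|\le K\log^2n$ for $|t|,|s|\le\log^2n$. Write $\xi=\sqrt n(T-r)$. For a deterministic sequence $\varepsilon_n\to0$, the event $\mathsf E\le\Lambda$ therefore implies
$$\xi-\varepsilon_n|\xi|\le d_n:=k+\ell_{\nu_n}(S)-\log\mathsf E+\varepsilon_n.$$
For large $n$, this implies $\xi\le d_n+2\varepsilon_n|d_n|$.

The right side converges pointwise to $k+\ell_\nu(S)-\log\mathsf E$ and satisfies the growth condition of Lemma 6(b). Apply that lemma, average over the message, and use (14). ∎

## 8. Proofs of Theorems 1–3

### Proof of Theorem 3

The hypothesis implies that the minimizers form a nonempty weakly compact set of compactly supported laws. On this set $w$ is bounded away from zero. Since $\eta(u)\phi(z_u)$ is bounded and relative entropy is nonnegative, $\kappa^*$ is finite.

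*Upper bound.* Let $k>\kappa^*$. Suppose that for infinitely many $n$ there are codes with $M\ge M_n(k)$, $\nu_n\in\mathcal U$ and $P_e\le\epsilon$. Proposition 7(a) gives $J_r(\nu_n)\to\epsilon$. Along a subsequence, $\nu_n$ therefore converges to a compactly supported minimizer. Since $J_r(\nu_n)\ge\epsilon$, Proposition 7(b) gives $P_e>\epsilon$ for large $n$ in this subsequence, a contradiction.

*Lower bound.* Let $k<\kappa^*$, and choose a minimizer $\nu$ with $\kappa(r,\nu)>k$. Let $F_\nu^{-1}$ be its quantile function. With $M=\lceil M_n(k)\rceil$ and $\omega$ uniform on $(0,1)$, put
$$u_m=F_\nu^{-1}\big((m-\omega)/M\big).$$
The empirical law $\nu_{n,\omega}$ has expectation exactly $\nu$. For every $\omega$, its distribution function is within $1/M$ of that of $\nu$.

Proposition 8 applies along every sequence $\omega_n$, so its remainder is uniform in $\omega$. Averaging over $\omega$ gives a random code with energy law $\nu$ and
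$$P_e\le\epsilon+\frac{w\,(k-\kappa(r,\nu))}{\sqrt n}+o(n^{-1/2})<\epsilon$$
for large $n$. ∎

### Proof of Theorem 1

We need the following known facts, from [1, Lemma 3] and [3, Proposition 2]. A short proof is included for completeness.

**Lemma 9.** Let $\mathcal K(a,s)=\inf\{\mathbb E\Phi(X):\mathbb EX=a,\ \operatorname{Var}X\le s\}$. As a function of $a$, it is a continuous, strictly increasing bijection from $\mathbb R$ onto $(0,1)$. The minimizing law exists and is unique. For $s>0$ it has two atoms and variance $s$.

*Proof.* The feasible set is weakly compact, so the infimum is attained and lies in $(0,1)$. Translating minimizers gives continuity and strict monotonicity. Chebyshev's inequality gives the limits $0$ and $1$. Uniqueness for $s=0$ is trivial.

Let $s>0$. The function $(a',m)\mapsto\mathcal K(a',m-a'^2)$ is convex on $\{m\ge a'^2\}$, by mixing laws, and is nonincreasing in $m$. Take a supporting plane at the interior point $(a,a^2+s)$ and evaluate it at $(x,x^2)$. This gives
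$$\Psi(x):=\alpha_0+\alpha_1x-\alpha_2x^2\le\Phi(x),\qquad\alpha_2\ge0,\qquad\alpha_0+\alpha_1a-\alpha_2(a^2+s)=\mathcal K(a,s).$$
An affine minorant of $\Phi$ is a nonpositive constant, so $\alpha_2>0$. Hence every minimizer has variance $s$ and is supported on $\{\Phi=\Psi\}$.

Three points in this set would be three double zeros of $\Phi-\Psi$. By Rolle's theorem, $\Phi'''(x)=(x^2-1)\phi(x)$ would then have three zeros, which is false. So the set has exactly two points, and the mean determines their weights. ∎

By Lemma 9, $\inf_{\mathcal U_V}J_r=\mathcal K(r/\sqrt v,V/\sigma^2)$, and (1) determines $r$. The unique minimizer is $\nu^*=\nu^{(p)}$ for some $p\in(0,1)$, where
$$\nu^{(p)}=p\,\delta_{-\sqrt{V(1-p)/p}}+(1-p)\,\delta_{\sqrt{Vp/(1-p)}}.$$

We check the hypothesis of Theorem 3. Suppose $\nu_n\in\mathcal U_V$ has mean $-a_n\le0$ and $J_r(\nu_n)\to\epsilon$. Since
$$J_r(\nu_n)\ge\mathcal K(r/\sqrt v+a_n/\sigma,\ V/\sigma^2),$$
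we have $a_n\to0$. The second moments are therefore bounded, and the sequence is tight. Every limit point has mean zero, variance at most $V$, and $J_r=\epsilon$. Thus $\nu_n\to\nu^*$, and Theorem 3 gives the expansion of $\log M^*$.

To obtain deterministic codes, let $M=\lceil M_n(k)\rceil$ and $p'=\lfloor pM\rfloor/M$. The law $\nu^{(p')}$ belongs to $\mathcal U_V$ and is the empirical law of $M$ points. Also $J_r(\nu^{(p')})=\epsilon+O(1/M)$. In Proposition 8, every realization of the codebook has exactly this energy law. Hence some realization satisfies the constraint and has
$$P_e\le\epsilon+\frac{w\,(k-\kappa(r,\nu^*))}{\sqrt n}+o(n^{-1/2}).$$

Conversely, take admissible codes of this size whose error probability is within $1/n$ of the infimum. By the last display and Proposition 7(a), their energy laws satisfy $J_r(\nu_n)\to\epsilon$. So $\nu_n\to\nu^*$, and Proposition 7(b) gives the matching lower bound. ∎

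### Proof of Theorem 2

Take $r=\sqrt v\,z$. Since $\Phi(z_u)$ is strictly decreasing in $u$, the infimum of $J_r$ on $\mathcal U_{\max}$ is $\epsilon$, and every minimizing sequence converges weakly to $\delta_0$. Theorem 3 applies with $\kappa^*=\kappa(r,\delta_0)$. In (2),
$$-\log w=\frac{z^2}2+\frac12\log(2\pi v),\qquad\int\eta\,d\tilde\nu=\frac{P(P+3)(z^2-1)}{3(P+1)(P+2)},$$
and the relative entropy is
$$\frac12\Big(\frac{Pz^2}{(P+1)^2(P+2)}-\frac P{P+2}+\log\frac{P+2}2\Big).$$
Collecting terms gives the stated formula. ∎
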